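\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}

\begin{document}

\title{The Derived Length of a Sum of Two Nilpotent Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite-dimensional Lie algebra which is the sum of two nilpotent subalgebras of classes $a$ and $b$. The Lie analogue of Kegel's conjecture states that $\fg$ has derived length at most $a+b$. We disprove it over every field, answering a question of Burde in characteristic zero. The counterexamples are nilpotent and have derived length $4$ for $(a,b)=(1,2)$ and $5$ for $(a,b)=(2,2)$. We then use derivations of exterior algebras to show that the derived length can exceed $\sqrt{ab/5}$, and can equal $c+1$ when $a=b=c$. These lower bounds also hold for finite $p$-groups, for every prime $p$.
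\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the following problem.

\begin{problem}\label{pr:main}
Let $\fg=\fa+\fb$ be a finite-dimensional Lie algebra, where $\fa$ and $\fb$ are nilpotent subalgebras of classes $a$ and $b$. How large can the derived length $d(\fg)$ be?
\end{problem}

The problem comes from group theory. It\^o \cite{It} showed that a product of two abelian groups is metabelian, and Wielandt \cite{Wi} and Kegel \cite{Ke} showed that a finite product of two nilpotent groups is solvable. A conjecture usually attributed to Kegel bounded the derived length of such a product by the sum of the two classes. It holds for factors of coprime order by Hall and Higman \cite{HH}, but Cossey and Stonehewer \cite{CS} found finite groups for which it fails.

It\^o's argument applies to Lie algebras as well. The Lie algebra in Problem \ref{pr:main} is solvable in characteristic zero by Goto \cite{Go}, and in characteristic $p>5$ by Zusmanovich \cite{Zu}. Its derived length was studied by Burde \cite{Bu}, with a view to simply transitive affine actions on Lie groups. We split Problem \ref{pr:main} into two parts.

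\begin{problem}\label{pr:two}
Keep the notation of Problem \ref{pr:main}.

\noindent(a) (Burde \cite[Section 7]{Bu}) In characteristic zero, is it always true that
\begin{equation}\label{eq:kegel}
d(\fg)\le a+b\ ?
\end{equation}

\noindent(b) How fast can $d(\fg)$ grow with $a$ and $b$?
\end{problem}

The inequality \eqref{eq:kegel} holds if one summand is an ideal. Burde reports an infinite-dimensional counterexample, and records that no finite-dimensional one was known in characteristic zero, even for $(a,b)=(1,2)$. Our first result settles Problem \ref{pr:two}(a). Note that by It\^o's theorem $(1,2)$ is the smallest pair for which \eqref{eq:kegel} could fail.

\begin{maintheorem}[Theorems \ref{th:12} and \ref{th:22}]\label{th:A}
Over every field $k$ there exist

\noindent(i) a finite-dimensional nilpotent Lie algebra of derived length $4$ which is the sum of an abelian subalgebra and a subalgebra of class $2$;

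\noindent(ii) a finite-dimensional nilpotent Lie algebra of derived length $5$ which is the sum of two subalgebras of class $2$.

\noindent If $\operatorname{char}k\ne2,3$, the algebra in (i) can be taken to have dimension $44$.
\end{maintheorem}

The algebra in (i) is a semidirect product with a Heisenberg algebra. We double the underlying symplectic space, reversing the sign of the form on the second copy, so that the diagonal becomes an abelian subalgebra. This device is familiar from Manin triples \cite{Dr}. The acting Lie algebra moves only the first copy, and can therefore be placed in the same summand as the second.

Regarding Problem \ref{pr:two}(b), the strictly upper triangular matrices of size $(a+1)(b+1)$ split into a block diagonal part of class $a$ and a complement of class $b$. Their derived length is $\lceil\log_2((a+1)(b+1))\rceil$. We know of no examples in the literature which grow faster than logarithmically. Our second result shows that the growth is at least linear.

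\begin{maintheorem}[Theorem \ref{th:growth} and Corollary \ref{co:growth}]\label{th:B}
Let $k$ be a field and let $a,b\ge1$. There is a finite-dimensional nilpotent Lie algebra $\fg$ over $k$ which is the sum of two subalgebras of classes at most $a$ and $b$, and which satisfies
$$d(\fg)\ge\min(a,b)+1\quad\text{and}\quad d(\fg)>\sqrt{ab/5}\ .$$
\end{maintheorem}

Thus the right hand side of \eqref{eq:kegel} cannot be replaced by any function which is $o(a+b)$. Even with one abelian summand there is no logarithmic bound. Moreover, we prove in Theorem \ref{th:groups} that the same holds for finite $p$-groups, for every prime $p$.

The algebras in Main Theorem \ref{th:B} consist of triangular derivations of an exterior algebra. Each anticommuting variable adds one to the derived length, but it occurs at most once in a monomial, and this keeps both summands of small class. We pass to ordinary Lie algebras by means of the Grassmann envelope, a standard tool in the theory of polynomial identities \cite{Kem}. Derivations of exterior algebras have been used to build examples for other purposes, for instance in \cite{Pe}.

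Main Theorem \ref{th:B} gives lower bounds only. We do not determine the optimal function in Problem \ref{pr:two}(b); see Question \ref{qu}.

Section \ref{se:fact} fixes terminology. Section \ref{se:heis} contains the counterexample of type $(1,2)$, and Section \ref{se:ext} the two constructions which use exterior algebras. Groups are treated in Section \ref{se:groups}, and Section \ref{se:ex} collects examples. An appendix recalls the standard facts on unipotent groups that we use.

\section{Factorizations of Lie algebras}\label{se:fact}

Throughout, $k$ is an arbitrary field, and all Lie algebras are finite-dimensional over $k$. We write $\fg^{(0)}=\fg$ and $\fg^{(s+1)}=[\fg^{(s)},\fg^{(s)}]$. The derived length $d(\fg)$ is the least $s$ with $\fg^{(s)}=0$. The space $\fg^{(s)}$ is spanned by the values of the multilinear word $\delta_s$ in $2^s$ variables, where $\delta_0(y)=y$ and $\delta_{s+1}$ is the bracket of two copies of $\delta_s$ in disjoint sets of variables.

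\begin{definition}
\noindent(a) A factorization of type $(a,b)$ of $\fg$ is a vector space decomposition $\fg=\fa\oplus\fb$ in which $\fa$ and $\fb$ are nilpotent subalgebras of classes at most $a$ and $b$.

\noindent(b) The factorization is graded of height $h$ if $\fg$ has a Lie algebra grading $\fg=\fg_1\oplus\dots\oplus\fg_h$ for which $\fa$ and $\fb$ are graded subspaces.
\end{definition}

A Lie algebra graded in degrees $1,\dots,h$ is nilpotent of class at most $h$. In particular, a Lie algebra with a graded factorization is nilpotent.

\section{Semidirect Products with Heisenberg Algebras}\label{se:heis}

Here we attach a factorized Lie algebra to any module over a Lie algebra of class $2$, and then choose the module so that \eqref{eq:kegel} fails.

\subsection{The doubled Heisenberg algebra}

Let $\fk$ be a nilpotent Lie algebra of class $2$ and let $W$ be a finite-dimensional $\fk$-module. The module $V=W\oplus W^*$ carries the invariant alternating form
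$$\omega(w+\xi,w'+\xi')=\xi'(w)-\xi(w')\ .$$
Let $\overline V=\{\bar v:v\in V\}$ be a second copy of the vector space $V$. Define a Lie algebra $\fn=V\oplus\overline V\oplus k\zeta$, with $\zeta$ central, by
$$[v,v']=\omega(v,v')\zeta\ ,\qquad[\bar v,\bar v']=-\omega(v,v')\zeta\ ,\qquad[v,\bar v']=0\ .$$
Let $\fk$ act on $V$ as above, and by zero on $\overline V\oplus k\zeta$. Since $\omega$ is invariant, this is an action by derivations. We put
$$\fg(\fk,W)=\fk\ltimes\fn\ .$$
Its dimension is $\dim\fk+4\dim W+1$.

\begin{proposition}\label{pr:heis}
\noindent(a) The subspaces
$$\fa=\{v+\bar v:v\in V\}\ ,\qquad\fb=\fk\oplus\overline V\oplus k\zeta$$
form a factorization of $\fg(\fk,W)$ of type $(1,2)$.

\noindent(b) Suppose that there are $x,y\in\fk$ and $z,z'\in[\fk,\fk]$ such that the operator $yz'zx$ on $W$ is nonzero. Then $\fg(\fk,W)$ has derived length $4$.
\end{proposition}

\begin{proof}
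Write $\fg=\fg(\fk,W)$. Evidently $\fg=\fa\oplus\fb$. The subspace $\fa$ is an abelian subalgebra, because
$$[v+\bar v,v'+\bar v']=\omega(v,v')\zeta-\omega(v,v')\zeta=0\ .$$
As $\fk$ commutes with $\overline V\oplus k\zeta$, the subspace $\fb$ is the direct product of $\fk$ and a Heisenberg algebra. It therefore has class $2$, which gives (a).

For (b), both $\fg/\fn\cong\fk$ and $\fn$ are metabelian, so $\fg^{(4)}=0$. Choose $w\in W$ and $\xi\in W^*$ with $\xi(yz'zxw)\ne0$. The elements $xw=[x,w]$, $y\xi=[y,\xi]$, $z$ and $z'$ all lie in $\fg^{(1)}$. Hence $zxw$ and $z'y\xi$ lie in $\fg^{(2)}$, and $\fg^{(3)}$ contains
$$[zxw,z'y\xi]=(z'y\xi)(zxw)\,\zeta=\xi(yz'zxw)\,\zeta\ne0\ .\qedhere$$
\end{proof}

\subsection{The counterexample}

Let $\fh$ be the Lie algebra of strictly upper triangular $3\times3$ matrices. It has the basis $P=E_{12}$, $Q=E_{23}$, $Z=E_{13}$, with $[P,Q]=Z$. It acts on $k^3$, with standard basis $e_1,e_2,e_3$.

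\begin{theorem}\label{th:12}
Over every field there is a Lie algebra of dimension $118$ and derived length $4$ which has a graded factorization of type $(1,2)$ and height $8$. If $\operatorname{char}k\ne2,3$, there is one of dimension $44$.
\end{theorem}

\begin{proof}
Suppose first that $\operatorname{char}k\ne2,3$. Take $\fk=\fh$ and $W=S^3(k^3)$, which has dimension $10$. Then
$$PZZQ(e_3^3)=PZZ(3e_2e_3^2)=P(6e_1^2e_2)=6e_1^3\ne0\ .$$
Proposition \ref{pr:heis} applies, and $\dim\fg(\fk,W)=3+40+1=44$.

Over an arbitrary field take $\fk=\fh\times\fh\times\fh$ and $W=k^3\otimes k^3\otimes k^3$, with each factor of $\fk$ acting on its own tensor factor. Let $z$ and $z'$ be the copies of $Z$ in the first two factors, and let $x$ and $y$ be the copies of $Q$ and $P$ in the third. Then $yz'zx$ acts as $Z\otimes Z\otimes PQ=Z\otimes Z\otimes Z\ne0$. Here $\dim\fg(\fk,W)=9+108+1=118$.

In both cases we grade as follows. The copies of $P$ and $Q$ have degree $1$, and those of $Z$ have degree $2$. The product or tensor product of $e_i,e_j,e_l$ has degree $10-i-j-l$, which lies between $1$ and $7$. A dual basis vector has degree $8$ minus that of the corresponding basis vector. Finally, $\bar v$ has the degree of $v$, and $\zeta$ has degree $8$. This is a Lie algebra grading, and $\fa$ and $\fb$ are graded subspaces.
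\end{proof}

Since $\fg^{(3)}$ is spanned by brackets of length $8$, these algebras have class exactly $8$. This is the least possible class for a nilpotent Lie algebra of derived length $4$.

\section{Derivations of Exterior Algebras}\label{se:ext}

In this section $R$ is the exterior algebra over $k$ on generators $\theta_1,\dots,\theta_M$ and $x_1,\dots,x_{n+1}$, and $E\subset R$ is the subalgebra generated by the $\theta_i$. For sets of indices $T$ and $S$ we write $\theta_T$ and $x_S$ for the corresponding ordered products.

Let $\partial_j$ be the left partial derivative in $x_j$. That is, $\partial_j(u+x_jv)=v$ whenever $u$ and $v$ do not involve $x_j$. If $f\in R$ is odd, then $f\partial_j$ is an ordinary derivation of $R$. It preserves parity, sends $x_j$ to $f$, and kills the other generators.

\subsection{One odd variable}

A single variable already raises the derived length of any factorization of type $(1,b)$, at the price of one unit of class.

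\begin{theorem}\label{th:22}
Over every field there is a Lie algebra of derived length $5$ which has a graded factorization of type $(2,2)$ and height $16$.
\end{theorem}

\begin{proof}
Let $\fg=\fa\oplus\fb$ be as in Theorem \ref{th:12}. Take $M=16$ and $n=0$, and write $x=x_1$, $\partial=\partial_1$. The even part $R^{\rm ev}$ is a commutative algebra, so $R^{\rm ev}\otimes\fg$ is a Lie algebra. The space
$$\fd=\{e\partial:e\in E\text{ odd}\}$$
acts on $R^{\rm ev}$ by derivations. The composite of any two elements of $\fd$ is zero, since $\partial^2=0$. In particular $\fd$ is abelian. Put
$$\fg^\sharp=\fd\ltimes(R^{\rm ev}\otimes\fg)\ ,\qquad\fa^\sharp=\fd\ltimes(R^{\rm ev}\otimes\fa)\ ,\qquad\fb^\sharp=R^{\rm ev}\otimes\fb\ .$$
Then $\fg^\sharp=\fa^\sharp\oplus\fb^\sharp$, and $\fb^\sharp$ has class $2$. Because $\fa$ is abelian, the derived algebra of $\fa^\sharp$ is $(\fd R^{\rm ev})\otimes\fa$. This is central in $\fa^\sharp$, so $\fa^\sharp$ has class $2$ as well.

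The derived algebra of $\fg^\sharp$ lies in $R^{\rm ev}\otimes\fg$, whence $d(\fg^\sharp)\le5$. For $y\in\fg$ and $1\le i\le8$ it contains
$$[\theta_{2i-1}\partial,\ x\theta_{2i}\otimes y]=\theta_{2i-1}\theta_{2i}\otimes y\ .$$
Choose $y_1,\dots,y_8\in\fg$ with $\delta_3(y_1,\dots,y_8)\ne0$. Applying $\delta_3$ to the elements $\theta_{2i-1}\theta_{2i}\otimes y_i$, we find that $(\fg^\sharp)^{(4)}$ contains
$$\theta_1\cdots\theta_{16}\otimes\delta_3(y_1,\dots,y_8)\ne0\ .$$
Therefore $d(\fg^\sharp)=5$.

To obtain the grading, place $\fd$ in degree $1$. For a monomial $u\in R^{\rm ev}$, place $u\otimes\fg_i$ in degree $2i-1$ if $u$ involves $x$, and in degree $2i$ otherwise.
\end{proof}

\subsection{Triangular derivations}

Now let $n\ge1$ and $M=2^n$. Let $R_j\subset R$ be the subalgebra generated by $E$ and $x_1,\dots,x_{j-1}$, and let $R_j^{\rm odd}$ be its odd part. Define
$$\fu=\bigoplus_{j=1}^{n+1}R_j^{\rm odd}\,\partial_j\ .$$
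Evaluating on generators, we see that for $f\in R_i^{\rm odd}$, $g\in R_j^{\rm odd}$ and $i\le j$,
\begin{equation}\label{eq:bracket}
[f\partial_i,g\partial_j]=\big(f\,\partial_i(g)\big)\partial_j\ .
\end{equation}
This vanishes if $i=j$. Hence $\fu$ is a Lie algebra of derivations of $R$. It has a basis of \emph{monomial derivations} $\theta_Tx_S\partial_j$, where $S\subset\{1,\dots,j-1\}$ and $|T|+|S|$ is odd.

Any choice of integer degrees for the $x_j$, with the $\theta_i$ in degree $0$, grades both $R$ and $\fu$, and makes the monomial derivations homogeneous. We will use three such gradings. The first is the \emph{binary grading}, in which $x_j$ has degree $2^{j-1}$. Each monomial derivation lowers the binary degree by an amount between $1$ and $2^n$. This amount grades $\fu$ in degrees $1,\dots,2^n$.

\begin{proposition}\label{pr:length}
The word $\delta_n$ takes a nonzero value on monomial derivations, and $d(\fu)=n+1$.
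\end{proposition}

\begin{proof}
By \eqref{eq:bracket} and induction, $\fu^{(s)}\subset\bigoplus_{j>s}R_j^{\rm odd}\partial_j$. Hence $\fu^{(n+1)}=0$. The remaining assertions are the case $s=n$, $j=n+1$, $S=\emptyset$ of the next lemma.

\begin{lemma}
Let $0\le s<j\le n+1$, let $S\subset\{s+1,\dots,j-1\}$, and let $T\subset\{1,\dots,M\}$ have $2^s$ elements. Then for some $T'\subset T$ and some sign, $\pm\theta_{T'}x_S\partial_j$ is a value of $\delta_s$ on monomial derivations.
\end{lemma}

\begin{proof}
For $s=0$, take $T'=\emptyset$ if $|S|$ is odd, and $T'=T$ if $|S|$ is even.

Assume the statement for $s$. Let $j>s+1$, $S\subset\{s+2,\dots,j-1\}$ and $|T|=2^{s+1}$. Split $T$ into disjoint sets $T_1$ and $T_2$ of size $2^s$. By the inductive hypothesis there are $T_1'\subset T_1$ and $T_2'\subset T_2$ such that, up to sign,
$$\theta_{T_1'}\partial_{s+1}\qquad\text{and}\qquad\theta_{T_2'}x_{s+1}x_S\partial_j$$
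are values of $\delta_s$ on monomial derivations. By \eqref{eq:bracket} their bracket is $\pm\theta_{T_1'\cup T_2'}x_S\partial_j$.
\end{proof}

The element $\theta_{T'}\partial_{n+1}$ so obtained is nonzero, as required.
\end{proof}

\subsection{Splitting by weight}

We can now state the main result on growth.

\begin{theorem}\label{th:growth}
Let $m,r\ge1$, and put $n=mr$ and $N=mr(3r-1)/2$. Then the Lie algebra $\fu$, which has derived length $mr+1$, has a graded factorization of type $(m,N)$.
\end{theorem}

\begin{proof}
Divide $1,\dots,n$ into $m$ consecutive blocks of length $r$. For $j=(t-1)r+i$, with $1\le t\le m$ and $1\le i\le r$, put
$$\beta_j=t\ ,\qquad w_j=2r-i\ .$$
Put also $\beta_{n+1}=1$ and $w_{n+1}=0$. We call $w_j$ the \emph{weight} and $\beta_j$ the \emph{block degree} of $x_j$. These define the other two gradings.

Within each block the weights decrease strictly from $2r-1$ to $r$, and their sum is $r(3r-1)/2$. So every monomial of $R$ has weight between $0$ and $N$.

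The monomial derivation $\theta_Tx_S\partial_j$ has weight $\sum_{i\in S}w_i-w_j$. Let $\fa$ be spanned by the monomial derivations of weight at most $0$, and $\fb$ by those of positive weight. These are complementary subalgebras, and both are homogeneous for the binary grading. The weight grades $\fb$ in degrees $1,\dots,N$, so $\fb$ has class at most $N$. For $\fa$ we use the block degree.

\begin{lemma}\label{le:block}
Every monomial derivation in $\fa$ lowers the block degree by an amount between $1$ and $m$.
\end{lemma}

\begin{proof}
Let $\theta_Tx_S\partial_j\in\fa$. If $S=\emptyset$, the amount is $\beta_j$. Suppose that $S\ne\emptyset$. Every $i\in S$ satisfies $i\le n$, so $w_i\ge r>0$. It follows that $w_j>0$, that is, $j\le n$. As $w_j<2r$, the set $S$ consists of a single index $i$, with $i<j$ and $w_i\le w_j$. The weights decrease strictly within a block, so $i$ lies in an earlier block than $j$. The amount is then $\beta_j-\beta_i$, which lies between $1$ and $m-1$.
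\end{proof}

Thus $\fa$ is graded in degrees $1,\dots,m$, and has class at most $m$. The derived length of $\fu$ is given by Proposition \ref{pr:length}.
\end{proof}

\begin{corollary}\label{co:growth}
For all $a,b\ge1$ there is a nilpotent Lie algebra $\fg$ with a factorization of type $(a,b)$ such that $d(\fg)\ge\min(a,b)+1$ and $d(\fg)>\sqrt{ab/5}$.
\end{corollary}

\begin{proof}
By symmetry we may assume $a\le b$. Take $m=a$, and let $r\ge1$ be the largest integer with $ar(3r-1)/2\le b$. Theorem \ref{th:growth} gives a factorization of type $(a,b)$ with $d(\fg)=ar+1\ge a+1$. By the maximality of $r$,
$$b<\frac{a(r+1)(3r+2)}2\le5ar^2\ .$$
Hence $ar>\sqrt{ab/5}$.
\end{proof}

\section{Products of Nilpotent Groups}\label{se:groups}

We first carry Theorem \ref{th:growth} over to finite $p$-groups. The construction uses automorphisms of $R$ in place of derivations, so no restriction on $p$ is needed. We then turn to Lie groups.

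\subsection{Finite $p$-groups}

\begin{theorem}\label{th:groups}
Let $p$ be a prime and let $m,r\ge1$. There is a finite $p$-group $G$ of derived length $mr+1$ with subgroups $A$ and $B$, of classes at most $m$ and $mr(3r-1)/2$, such that $G=AB$ and $A\cap B=1$. Consequently the bounds of Corollary \ref{co:growth} hold for products of two subgroups in finite $p$-groups.
\end{theorem}

\begin{proof}
Take $k=\mathbb F_p$ and keep the notation of Theorem \ref{th:growth}. Odd elements of $R$ anticommute and have square zero, also when $p=2$. So any choice of $f_j\in R_j^{\rm odd}$ defines an algebra endomorphism $g$ of $R$ which fixes $E$ and satisfies
$$g(x_j)=x_j+f_j\qquad(1\le j\le n+1)\ .$$
The operator $g-1$ lowers the binary degree, so $g$ is invertible. These maps are closed under composition, because each of them preserves every $R_j$. They form a group $G$, and $g\mapsto\sum_jf_j\partial_j$ is a bijection from $G$ to $\fu$.

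Let $A$ and $B$ be the preimages of $\fa$ and $\fb$ under this bijection. Then $A$ consists of the elements of $G$ which preserve the span of the monomials of weight at most $t$, for every $t$. Likewise $B$ consists of those $g$ for which $g-1$ raises the weight. Both are subgroups. Since $A\cap B=1$ and $|A||B|=|G|$, we have $G=AB$.

Apply Lemma \ref{le:comm} to the weight grading. If $g$ is a commutator of $N+1$ elements of $B$, then $g-1$ raises the weight by more than $N$, and so $g=1$. Next, for $g\in A$ the operator $g-1$ lowers the block degree, by Lemma \ref{le:block}. If $g$ is a commutator of $m+1$ elements of $A$, then $g-1$ lowers the block degree by more than $m$. Hence $g$ fixes all generators, and $g=1$. This gives the two bounds on the classes.

Let $G_s$ be the subgroup fixing $x_1,\dots,x_s$. The map $g\mapsto f_{s+1}$ is a homomorphism from $G_s$ to the additive group $R_{s+1}^{\rm odd}$, with kernel $G_{s+1}$. Since $G_0=G$ and $G_{n+1}=1$, the derived length of $G$ is at most $n+1$.

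For the reverse inequality, let $D=f\partial_j$ be a monomial derivation. The substitution $x_j\mapsto x_j+f$ sends $u+x_jv$ to $u+x_jv+fv$ when $u$ and $v$ do not involve $x_j$. So it equals $1+D$, and $1+D\in G$. By Proposition \ref{pr:length} there are monomial derivations $D_1,\dots,D_{2^n}$ with $\delta_n(D_1,\dots,D_{2^n})\ne0$. This operator is homogeneous and lowers the binary degree by some amount $h$. By Lemma \ref{le:comm}, the corresponding iterated group commutator of the $1+D_i$ has the form
$$1+\delta_n(D_1,\dots,D_{2^n})+(\text{an operator lowering the binary degree by more than }h)\ .$$
It is therefore a nontrivial element of $G^{(n)}$. The last assertion of the theorem follows by choosing $m$ and $r$ as in Corollary \ref{co:growth}.
\end{proof}

\subsection{Lie groups and affine actions}

An affine transformation of a Lie group $G$ is the composite of an automorphism and a left translation. Burde, Dekimpe and Deschamps \cite{BDD} showed that a simply connected nilpotent Lie group is metabelian if an abelian group acts on it simply transitively by affine transformations. Our examples show what can happen when the acting group is nilpotent.

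\begin{corollary}
\noindent(a) There is a simply connected nilpotent Lie group of derived length $4$ which is the product of a connected abelian subgroup and a connected subgroup of class $2$.

\noindent(b) There is a simply connected nilpotent Lie group of derived length $5$ on which a nilpotent Lie group of class $2$ acts simply transitively by affine transformations.

\noindent(c) For every $c\ge1$ there is a simply connected nilpotent Lie group of derived length $c+1$ on which a nilpotent Lie group of class at most $c$ acts in this way.
\end{corollary}

\begin{proof}
Take $k=\mathbb R$, and apply Proposition \ref{pr:exp} to the factorizations of Theorem \ref{th:12}, Theorem \ref{th:22}, and Theorem \ref{th:growth} with $m=c$ and $r=1$. In each case every element of $G=\exp\fg$ is uniquely a product of an element of $A=\exp\fa$ and an element of $B=\exp\fb$. This gives (a). It also shows that the action of $A\times B$ on $G$ given by
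$$(\alpha,\beta)\cdot g=\alpha g\beta^{-1}=(\alpha\beta^{-1})(\beta g\beta^{-1})$$
is simply transitive. The last expression shows that the action is affine, which gives (b) and (c).
\end{proof}

\section{Examples of Factorizations}\label{se:ex}

Giving up nilpotency of $\fg$ produces a smaller counterexample to \eqref{eq:kegel}.

\begin{example}
Let $\operatorname{char}k\ne2$. Take $\fk=\fh\times k$ and $W=S^2(k^3)$, where the generator $\tau$ of the second factor acts as the identity. Then $\tau ZZ\tau(e_3^2)=2e_1^2\ne0$. By Proposition \ref{pr:heis}, $\fg(\fk,W)$ is a solvable Lie algebra of dimension $29$ and derived length $4$ with a factorization of type $(1,2)$.
\end{example}

The two extreme cases of Theorem \ref{th:growth} have a simple description.

\begin{example}
If $m=1$, then $\fa$ consists of the derivations with coefficients in $E$, and is abelian. We obtain derived length $r+1$ for the type $(1,r(3r-1)/2)$.

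If $r=1$, then $x_1,\dots,x_n$ all have weight $1$. In the directions $\partial_1,\dots,\partial_n$, the subalgebra $\fa$ consists of the terms of degree at most one in the $x_i$, and $\fb$ of the higher terms. We obtain derived length $m+1$ for the type $(m,m)$. For $m=1$ this is the value in It\^o's theorem.
\end{example}

Our counterexamples exceed the bound \eqref{eq:kegel} by one, whereas the algebras of Theorem \ref{th:growth} satisfy it. We leave the following open.

\begin{question}\label{qu}
In characteristic zero, is $4$ the largest derived length for the type $(1,2)$? Does \eqref{eq:kegel} fail for infinitely many pairs $(a,b)$?
\end{question}

\section{Appendix: Unipotent Groups}

Both results below are standard. We include the short arguments for completeness.

\begin{lemma}\label{le:comm}
Let $U$ be a finite-dimensional $\mathbb Z$-graded vector space, and let $\mathcal N_i$ be the space of operators on $U$ which raise degrees by at least $i$. If $X\in\mathcal N_i$ and $Y\in\mathcal N_j$ with $i,j\ge1$, then
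$$(1+X)^{-1}(1+Y)^{-1}(1+X)(1+Y)\in1+[X,Y]+\mathcal N_{i+j+1}\ .$$
The same holds for operators which lower degrees.
\end{lemma}

\begin{proof}
The left hand side equals $1+(1+X)^{-1}(1+Y)^{-1}[X,Y]$. Here $[X,Y]\in\mathcal N_{i+j}$, and the two inverses lie in $1+\mathcal N_1$.
\end{proof}

A nilpotent Lie algebra $\fg$ over a field of characteristic zero becomes a group $\exp\fg$ under the Baker--Campbell--Hausdorff product. By the Mal'cev correspondence \cite[Chapter 10]{Kh}, subalgebras give subgroups, and the lower central and derived series of $\fg$ coincide with those of $\exp\fg$.

\begin{proposition}\label{pr:exp}
Let $\fg=\fa\oplus\fb$ be a graded factorization in characteristic zero. Then multiplication $\exp\fa\times\exp\fb\to\exp\fg$ is bijective.
\end{proposition}

\begin{proof}
Let $u\in\fa$ and $v\in\fb$. The component of degree $i$ of their product is $u_i+v_i$ plus a polynomial in the components of $u$ and $v$ of lower degree. Since $\fg_i=\fa_i\oplus\fb_i$, the product determines $u_i$ and $v_i$ by induction on $i$, and every value of the product is attained.
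\end{proof}

\end{document}
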